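\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\input xy
\xyoption{all}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\newcommand{\proj}{\mathbb{P}}
\newcommand{\rarr}{\rightarrow}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Qbar}{\overline{Q}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Chat}{\widehat{C}}
\newcommand{\Fhat}{\widehat{F}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}

\begin{document}
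\baselineskip=16pt

\title{Stable quotients and deformations of the trivial bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Marian, Oprea, and
Pandharipande comparing the virtual classes of stable maps and stable
quotients for the Grassmannian, in all genera and in
$\GL_n$-equivariant Chow theory. When the trivial rank $n$ bundle on
the curve is allowed to deform, the two moduli spaces become
nonsingular and birational. The comparison follows by restricting an
equality of fundamental classes to the trivial bundle. Neither
localization nor wall-crossing is used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Two compactifications}
We work over $\com$ and take Chow groups with rational coefficients.
Fix integers $g,m,d\geq 0$ and $r,n$ with
$$2g-2+m\geq 0, \qquad 0<r<n.$$
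By a {\em curve} we mean a connected projective nodal curve $C$ of
arithmetic genus $g$ with distinct nonsingular markings
$p_1,\ldots,p_m$. We write
$\omega_C^{\log}=\omega_C(p_1+\ldots+p_m)$.

A subsheaf $S$ of a vector bundle $F$ on $C$ is {\em quasi-stable} if
$Q=F/S$ is locally free at the nodes and markings. Then $S$ is locally
free, and is a subbundle away from finitely many {\em base points}. In
families, $Q$ is required to be flat. Following Marian, Oprea, and
Pandharipande \cite{MOP}, a quasi-stable subsheaf
$S\subset\com^n\otimes\oh_C$ defines a {\em stable quotient} if
$$\omega_C^{\log}\otimes(\det S^*)^{\otimes\epsilon}$$
is ample for all rational $\epsilon>0$. Stable quotients with $S$ of
rank $r$ and degree $-d$ form a Deligne-Mumford stack
$\Qbar_{g,m}(\GG(r,n),d)$ of finite type.

A map from $C$ to the Grassmannian $\GG(r,n)$ is a subsheaf without
base points. Maps from nonsingular curves are therefore compactified
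both by stable quotients and by the space of stable maps
$\Mbar_{g,m}(\GG(r,n),d)$. Each space has evaluation maps $\ev_i$ to
$\GG(r,n)$. Each has a $\GL_n$-equivariant virtual class, defined by the
obstruction theory $R\mathrm{Hom}(S,Q)$ relative to the Artin stack
$\fM$ of curves.

\subsection{Comparison}\label{comp}
Let $N=\binom{n}{r}$. Composition with the Pl\"ucker embedding and the
rule $S\mapsto\wedge^rS$ define morphisms
\begin{align*}
\iota_M&:\Mbar_{g,m}(\GG(r,n),d)\rarr\Mbar_{g,m}(\GG(1,N),d),\\
\iota_Q&:\Qbar_{g,m}(\GG(r,n),d)\rarr\Qbar_{g,m}(\GG(1,N),d).
\end{align*}

A {\em tail} of $C$ is a maximal unmarked tree of rational curves which
meets the rest of $C$ in exactly one point. Since $2g-2+m\geq0$, the
tails $T_1,\ldots,T_t$ are disjoint. Removing them leaves a curve
$\Chat\subset C$ without tails, to which they are attached at points
$x_1,\ldots,x_t$. The contraction
$$c:\Mbar_{g,m}(\GG(1,N),d)\rarr\Qbar_{g,m}(\GG(1,N),d)$$
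replaces a line subbundle $\Lambda\subset\com^N\otimes\oh_C$ of degree
$-d_j$ on $T_j$ by
$$\Lambda|_{\Chat}\Big(-\sum_j d_jx_j\Big)\subset
\com^N\otimes\oh_{\Chat}.$$
We give a new proof of the main result of \cite{MOP}, Theorem 4 there.

\begin{Theorem}\label{main}
For all $\gamma_1,\ldots,\gamma_m\in A^*_{\GL_n}(\GG(r,n))$, the equality
\begin{multline*}
c_*\iota_{M*}\Big(\prod_{i=1}^m\ev_i^*(\gamma_i)\cap
[\Mbar_{g,m}(\GG(r,n),d)]^{vir}\Big)=\\
\iota_{Q*}\Big(\prod_{i=1}^m\ev_i^*(\gamma_i)\cap
[\Qbar_{g,m}(\GG(r,n),d)]^{vir}\Big)
\end{multline*}
holds in $A_*^{\GL_n}(\Qbar_{g,m}(\GG(1,N),d))$.
\end{Theorem}

The case $r=1$ contains Theorem 3 of \cite{MOP}. Since $c$, $\iota_M$,
and $\iota_Q$ preserve the cotangent lines at the markings, the
equivariant descendent invariants of the two theories agree.

The insertions can be removed from the statement. Let
$$Y\subset\Qbar_{g,m}(\GG(1,N),d)$$
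be the closed substack on which every $\ev_i$ takes values in
$\GG(r,n)$. Both $c\circ\iota_M$ and $\iota_Q$ factor through $Y$ and
commute with the evaluation maps. By the projection formula, Theorem
\ref{main} is a consequence of the following result.

\begin{Theorem}\label{strong}
In $A_*^{\GL_n}(Y)$,
$$(c\circ\iota_M)_*[\Mbar_{g,m}(\GG(r,n),d)]^{vir}=
\iota_{Q*}[\Qbar_{g,m}(\GG(r,n),d)]^{vir}.$$
\end{Theorem}

\subsection{Method}
In genus 0, the two moduli spaces are nonsingular and birational, and
there is nothing more to prove. The same argument applies in every
genus once $\com^n\otimes\oh_C$ is replaced by a varying bundle $F$.
The reason is that
$$\sEnd(F)\rarr\sHom(S,Q)$$
is surjective away from the base points, hence surjective on $H^1$.
Every obstruction to deforming $S$ can be cancelled by deforming $F$.

For example, a nonsingular curve of genus 1 admits no map of degree 1
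to $\proj^{n-1}$. But if $F$ is a sum of $n$ distinct line bundles of
degree 0, then every line bundle of degree $-1$ is a subbundle of $F$.

Letting $F$ vary, we enlarge the spaces of stable maps and stable
quotients, and the space $Y$, to stacks
$$\cM\longrightarrow\cP\longleftarrow\cQ.$$
The proof has three steps.
\begin{enumerate}
\item[(i)] $\cM$ and $\cQ$ are nonsingular and share a dense open set
(Section \ref{defo}).
\item[(ii)] The two maps are proper and agree on that open set
(Section \ref{pluck}). The fundamental classes therefore have the same
push-forward.
\item[(iii)] Gysin restriction to the locus where $F$ is trivial turns
the fundamental classes into the equivariant virtual classes (Section
\ref{pf}).
\end{enumerate}

\subsection{Earlier work}
The proof in \cite{MOP} starts from the genus 0 argument above. It
reaches higher genus by virtual localization, a calculus of cotangent
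and diagonal classes on spaces of weighted pointed curves, and an
independence theorem for these classes. Localization also underlies the
wall-crossing results of Toda \cite{Toda} and of Ciocan-Fontanine and
Kim \cite{CK}. Zhou \cite{Zhou} proves a wall-crossing formula for
general GIT quotients by localization on a master space.

Manolache has given proofs without localization, for $r=1$ in
\cite{Man2} and for all $r$ in \cite{Man3}. They rest on her virtual
push-forward theorem, which is formulated in homology. For $r>1$, a
third moduli space dominating the other two is constructed and equipped
with a virtual class.

The closest antecedent of our method is the last section of Behrend's
paper \cite{B}. There the virtual class of stable maps to $G/P$ is
obtained from an embedding in a nonsingular stack of principal
$P$-bundles. Step (iii) for stable maps is his construction. The new
point is to carry out the construction for stable maps and stable
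quotients together, and to compare the two before restricting to the
trivial bundle. The dimension count in Proposition \ref{smooth} is
familiar from the study of Quot schemes \cite{BDW,PR}. For the
contraction of tails, see \cite{LLY,Man3,PR}.

From \cite{MOP} we take only the objects appearing in Theorem
\ref{main}. The other inputs are standard properties of stable curves,
stable maps \cite{BM}, and Quot schemes, and the two facts of
intersection theory stated in Section \ref{gysin}.

\section{Deformations of the trivial bundle}\label{defo}

\subsection{Tails}
A curve has no tails exactly when $\omega^{\log}_C$ has nonnegative
degree on every component. The condition is open in families.

We will use the stabilization morphism $\kappa$ of a family of pointed
nodal curves \cite{BM,Kn}. It commutes with base change and satisfies
$\kappa_*\oh=\oh$. Every positive dimensional fiber of $\kappa$ is a
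tree of rational curves, and contains a component with at most two
special points.

\begin{Lemma}\label{tails}
Let $C\rarr B$ be a family of curves over a scheme of finite type.
\begin{enumerate}
\item[(i)] There is a canonical morphism of families
$\kappa:C\rarr\Chat$ which contracts exactly the tails of the fibers,
satisfies $\kappa_*\oh_C=\oh_{\Chat}$, and commutes with base change.
\item[(ii)] Let $F$ be a vector bundle on $C$ which is trivial on the
tails of a fiber $C_b$. Over a neighborhood of $b$, the sheaf
$\Fhat=\kappa_*F$ is a vector bundle and $F=\kappa^*\Fhat$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\'Etale locally near $b$, add new markings $q_j$, three on each
component of $C_b$ outside the tails. Let $\kappa:C\rarr\Chat$ be the
stabilization of $(C,p,q)$. On $C_b$, exactly the tails are contracted.
After shrinking $B$, no fiber of $(\Chat,p)$ has a tail, and the closed
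set over which $\kappa$ is not an isomorphism misses all nodes and
markings. Then $\kappa$ contracts exactly the tails of every fiber of
$(C,p)$. Since $\kappa_*\oh_C=\oh_{\Chat}$, the space $\Chat$ is
determined by the fibers of $\kappa$. The local constructions therefore
glue, proving (i).

For (ii), let $H=k\sum_j q_j$ with $k\gg0$. The restriction of $F(H)$ to
$C_b$ is the pull-back of a globally generated bundle on $\Chat_b$ with
vanishing $H^1$. Its sections thus extend to a neighborhood of $C_b$.
Given $x\in\Chat_b$, suitable sections form a frame of $F(H)$ along
$\kappa^{-1}(x)$, hence over the preimage of a neighborhood of $x$. As
$\oh(H)$ is a pull-back, $F$ is trivial locally over $\Chat$ near
$\Chat_b$. The claim follows from $\kappa_*\oh_C=\oh_{\Chat}$.
\end{proof}

\subsection{Bundles}
Let $\fB$ be the stack of pairs $(C,F)$ where $F$ is a vector bundle of
rank $n$ and degree 0 which is trivial on the tails of $C$. By Lemma
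\ref{tails}, the last condition is open. Hence $\fB$ is smooth over
$\fM$ of relative dimension $-\chi(F,F)$, and is nonsingular. We denote
all universal curves by $\pi$.

The families in which $F$ is pulled back from the base form a substack
$$i:\fT=\fM\times B\GL_n\rarr\fB.$$
It is cut out by the locally closed condition that $R^1\pi_*F$ be
locally free of rank $ng$, followed by the open condition that
$\pi^*\pi_*F\rarr F$ be an isomorphism. Since $\fT$ and $\fB$ are
nonsingular, $i$ is a regular immersion.

Contraction of tails defines a morphism
$$h:\fB\rarr\fB,\qquad h(C,F)=(\Chat,\Fhat).$$
In any family, $F$ is pulled back from the base if and only if $\Fhat$
is. We obtain a Cartesian square
\begin{equation}\label{square}
\vcenter{\xymatrix{\fT\ar[r]^{i}\ar[d]&\fB\ar[d]^{h}\\
\fT\ar[r]^{i}&\fB\,.}}
\end{equation}

\subsection{Nonsingularity}
Let $\cX=\cX_d$ be the stack of data $(C,S\subset F)$ where
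$(C,F)\in\fB$ and $S$ is quasi-stable of rank $r$ and degree $-d$. No
stability condition is imposed, and for the moment $d$ may be any
integer. The stack $\cX$ is open in a relative Quot scheme, so
$$\rho:\cX\rarr\fB$$
is representable. Let $\cX^\circ\subset\cX$ be the open set where $C$ is
nonsingular and $S$ is a subbundle.

\begin{Proposition}\label{smooth}
The stack $\cX$ is nonsingular of pure dimension
$$\dim\fB+\chi(S,Q)=\dim\fB+nd+r(n-r)(1-g),$$
and $\cX^\circ$ is dense in $\cX$.
\end{Proposition}

\begin{proof}
We may view $\cX$ as an open set in the stack of curves equipped with a
map of vector bundles $s:S\rarr F$. Consider the complex
$$K=\big[\,\sEnd(S)\oplus\sEnd(F)\rarr\sHom(S,F)\,\big],\qquad
(u,v)\mapsto vs-su,$$
in degrees 0 and 1. Along a small extension of the curve, $S$, $F$, and
$s$ lift locally. The usual \v{C}ech comparison of the local lifts places
the obstruction in $\mathbb{H}^2(K)$, the deformations in
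$\mathbb{H}^1(K)$, and the infinitesimal automorphisms in
$\mathbb{H}^0(K)$.

The differential of $K$ is surjective wherever $S$ is a subbundle. Its
cokernel has finite support, so $\mathbb{H}^2(K)=0$. Hence
$\cX\rarr\fM$ is smooth of relative dimension
$$-\chi(K)=\chi(S,Q)-\chi(F,F).$$
The first assertion follows by Riemann-Roch.

By smoothness over $\fM$, nonsingular curves are dense in $\cX$. On such
a curve, suppose the torsion of $Q$ has length $e>0$. The saturation
$\overline{S}$ of $S$ in $F$ is a point of $\cX^\circ_{d-e}$. For fixed
$\overline{S}$, the subsheaves $S$ of colength $e$ form a Quot scheme
whose tangent spaces $\mathrm{Hom}(S,\overline{S}/S)$ have dimension
$re$. The locus in question thus has dimension at most
$$\dim\cX_{d-e}+re=\dim\cX_d-(n-r)e<\dim\cX_d.$$
Locally only finitely many $e$ occur, so $\cX^\circ$ is dense.
\end{proof}

\section{Pl\"ucker maps}\label{pluck}

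\subsection{Three stacks}
Let $\Gr(r,F)$ denote the bundle of $r$-planes in the fibers of $F$. A
subbundle $S$ of $F=\kappa^*\Fhat$ is the same as a map
$$f:C\rarr\Gr(r,\Fhat)$$
lifting $\kappa$. We define two open substacks of $\cX$ and a common
target.
\begin{enumerate}
\item[$\bullet$] $\cQ\subset\cX$ is the locus where $C$ has no tails.
\item[$\bullet$] $\cM\subset\cX$ is the locus where $S$ is a subbundle
and $f$ is a stable map.
\item[$\bullet$] $\cP$ is the stack of data $(C,L\subset\wedge^rF)$
where $(C,F)\in\fB$, the curve $C$ has no tails, and $L$ is
quasi-stable of rank 1 and degree $-d$. We require the fiber of $L$ at
each marking to lie in $\Gr(r,F)\subset\proj(\wedge^rF)$, a closed
condition.
\end{enumerate}
Both $\cQ$ and $\cM$ contain $\cX^\circ$.

The map $f$ can contract only components of tails, and on a tail it is
a map to $\GG(r,n)$. Stability of $f$ is therefore a condition on the
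tails alone. It implies
$$d_j=-\deg S|_{T_j}>0$$
for every tail $T_j$.

The rule $S\mapsto\wedge^rS$ defines a morphism
$$\phi_Q:\cQ\rarr\cP.$$
Indeed, $\wedge^rS\rarr\wedge^rF$ is injective on every curve of a
family, so has flat cokernel.

\subsection{Contraction}
The nonsingularity of $\cM$ makes the second morphism easy to
construct.

\begin{Proposition}\label{contract}
There is a morphism $\phi_M:\cM\rarr\cP$ sending $(C,S\subset F)$ to the
curve $\Chat$ with the subsheaf
\begin{equation}\label{formula}
L=(\det S)|_{\Chat}\Big(-\sum_jd_jx_j\Big)\subset\wedge^r\Fhat.
\end{equation}
On the universal curve, $\kappa^*L\rarr\wedge^rF$ factors through
$\det S$.
\end{Proposition}

\begin{proof}
Let $B\rarr\cM$ be a smooth chart, and let $Z\subset\Chat$ be the image
of the tails. By Proposition \ref{smooth}, $B$ is nonsingular and the
general curve has no tails. So $Z$ has codimension at least 2. Moreover,
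$Z$ lies in the smooth locus of $\Chat\rarr B$, which is a nonsingular
variety. The line bundle $\det S$ on $\Chat\setminus Z$ therefore
extends uniquely to a line bundle $L$ on $\Chat$, and the map to
$\wedge^r\Fhat$ extends as well. This map is injective on every curve,
so has flat cokernel. By uniqueness, the construction descends to
$\cM$.

The composition $\kappa^*L\rarr\wedge^rF/\det S$ vanishes on a dense open
set of the reduced space $C$, hence everywhere. Thus
$$\kappa^*L=\det S\,(-D)$$
for an effective Cartier divisor $D$ supported on the tails.

To check \eqref{formula} at $b\in B$, restrict to a nonsingular curve
through $b$ whose other points parameterize nonsingular curves. Now
$D=\sum_jD_j$ with $D_j$ supported on the tail $T_j\subset C_b$. The line
bundle $\oh(D_j)$ is trivial on the general fiber, so has degree 0 on
$C_b$. Its degree is $-d_j$ on $T_j$ and 0 on the other tails. Hence
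$D_j$ cuts out $d_jx_j$ on $\Chat_b$.
\end{proof}

\subsection{Properness}

\begin{Proposition}\label{proper}
The morphisms $\phi_Q$ and $\phi_M$ are proper and of Deligne-Mumford
type.
\end{Proposition}

\begin{proof}
Let $B\rarr\cP$ be given by a family $(\Chat,L\subset\wedge^r\Fhat)$ over
an affine scheme of finite type. Let $U\subset\Chat$ be the complement
of the base points of $L$. It contains all nodes and markings. We may
work \'etale locally on $B$, and so may choose new markings
$q_1,\ldots,q_k$ in $U$ for which $(\Chat,p,q)$ is stable. In particular,
$\Chat$ is projective over $B$.

\vspace{6pt}
\noindent{\em Quotients.}
The fiber product $\cQ\times_{\cP}B$ is the closed subscheme
$\wedge^rS=L$ of the quasi-stable locus in a projective Quot scheme of
$\Fhat$ over $B$. It suffices to show that quasi-stability is preserved
when a point of $\cQ\times_\cP B$ specializes in the Quot scheme.

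Let $S\subset\Fhat$ be such a specialization, over a discrete valuation
ring. The section of $\proj(\wedge^r\Fhat)$ over $U$ defined by $L$ lies
in $\Gr(r,\Fhat)$ on the generic fiber, hence everywhere by flatness. We
obtain a subbundle of $\Fhat|_U$. It equals $S|_U$, since both
subsheaves have flat quotients and they agree on the generic fiber. The
limit of $S$ is thus a subbundle at the nodes and markings.

\vspace{6pt}
\noindent{\em Maps.}
Consider $(m+k)$-pointed genus $g$ stable maps over $B$,
$$f:(C,p,q)\rarr\Gr(r,\Fhat).$$
Let $\kappa:C\rarr\Chat$ be the composition of $f$ with the projection,
and let $S\subset\kappa^*\Fhat$ be the subbundle defined by $f$. Let
$\cK$ be the stack of those $f$ for which
\begin{enumerate}
\item[(a)] $\kappa$ is the stabilization of $(C,p,q)$, and $\deg S=-d$,
\item[(b)] $\kappa^*L\rarr\wedge^r\kappa^*\Fhat$ factors through $\det S$.
\end{enumerate}
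Condition (a) fixes the degree of $f$. Stable maps of fixed degree to a
projective $B$-scheme form a proper Deligne-Mumford stack over $B$.
Choosing an isomorphism of the stabilized domain with $(\Chat,p,q)$ gives
a finite morphism to that stack, since $\Mbar_{g,m+k}$ has finite
diagonal. Conditions (a) and (b) are then closed. So $\cK$ is a proper
Deligne-Mumford stack over $B$. We will identify $\cM\times_\cP B$ with a
closed substack of $\cK$.

Let $f\in\cK$. By (b), $\det S=\kappa^*L$ over $U$, so $f$ is constant on
the fibers of $\kappa$ over $U$. A positive dimensional fiber would
contain a rational component with at most two special points,
contradicting the stability of $f$. Hence $\kappa$ is an isomorphism over
$U$. The remaining points of $\Chat$ are nonsingular and unmarked, and
$(\Chat,p)$ has no tails. Therefore $\kappa$ is the contraction of the
tails of $(C,p)$. The $q_j$ lie on components which are not contracted,
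so $f$ remains stable when they are forgotten.

We have constructed a morphism $\cK\rarr\cM$. Composing with $\phi_M$
gives a second family of subsheaves $L'\subset\wedge^r\Fhat$ over $\cK$.
Since Quot schemes are separated, $L'=L$ defines a closed substack of
$\cK$, which maps to $\cM\times_\cP B$.

Conversely, take an object of $\cM\times_\cP B$. By \eqref{formula} and
the positivity of the $d_j$, every tail lies over a base point of $L$. So
$\kappa$ is an isomorphism over $U$, and the $q_j$ lift uniquely to $C$.
Then (a) holds, and (b) holds by Proposition \ref{contract}. The two
constructions are mutually inverse.
\end{proof}

\section{Proof of Theorem \ref{strong}}\label{pf}

\subsection{Stability}\label{stab}
For a stack $\cZ$ over $\fB$, let $\cZ_0=\cZ\times_\fB\fT$. By
\eqref{square}, the meaning of $\cM_0$ is the same whether $\cM$ is mapped
to $\fB$ by $\rho$ or through $\cP$.

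Consider the open set of $\cP$ where
$$A=\omega^{\log}_C\otimes L^*$$
is ample. If $F$ is trivial, both factors of $A$ have nonnegative degree
on every component, so ampleness of $A$ is equivalent to quotient
stability. The open set therefore meets $\cP_0$ in $[Y/\GL_n]$. Let $\cP'$
be an open neighborhood of $[Y/\GL_n]$ of finite type on which $A$ is
ample, and let
$$\cM'=\phi_M^{-1}(\cP'),\qquad\cQ'=\phi_Q^{-1}(\cP').$$
Both are of finite type by Proposition \ref{proper}. We have
\begin{align*}
\cP'_0&=[Y/\GL_n],\\
\cQ'_0&=[\Qbar_{g,m}(\GG(r,n),d)/\GL_n],\\
\cM'_0&=[\Mbar_{g,m}(\GG(r,n),d)/\GL_n].
\end{align*}
Only the last equality needs comment. Stability on the tails is part of
the definition of $\cM$. A component $E$ of $\Chat$ is unstable for the map
$C\rarr\GG(r,n)$ exactly when $\omega^{\log}_{\Chat}$ and $S$ have degree 0
on $E$ and no tail is attached to $E$. By \eqref{formula}, this happens
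exactly when $\omega^{\log}_{\Chat}\otimes L^*$ has degree 0 on $E$.

Over $\fT$, the map $\phi_Q$ is induced by $\iota_Q$. By \eqref{formula},
$\phi_M$ and $c\circ\iota_M$ give the same subsheaf at every geometric
point. Since Quot schemes are separated, they agree on the underlying
reduced stack, and so have the same push-forward.

\subsection{Gysin maps}\label{gysin}
For $k\gg0$, the automorphism group of each point of $\cP'$ acts
faithfully on the fiber of the vector bundle
$$\pi_*\big((\oh\oplus F)\otimes A^k\big).$$
The associated frame bundle is thus an algebraic space, and its
pull-backs to $\cM'$ and $\cQ'$ are Deligne-Mumford stacks. So $\cP'$,
$\cM'$, and $\cQ'$ are quotients of Deligne-Mumford stacks by a general
linear group. Their Chow groups \cite{Kr} are equivariant Chow groups
\cite{EG}, with the usual proper push-forward \cite{V}. Likewise, the Chow
groups of $\cP'_0$, $\cM'_0$, and $\cQ'_0$ are, up to a shift of degree,
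the $\GL_n$-equivariant groups of Section \ref{comp}.

For $\cZ$ any of the three stacks, the regular immersion $i$ defines a
refined Gysin map
$$i^!:A_*(\cZ)\rarr A_*(\cZ_0).$$
We use two general facts.
\begin{enumerate}
\item[(A)] Refined Gysin maps commute with proper push-forward. If a base
change of a regular immersion is again regular of the same codimension,
the two immersions define the same refined Gysin maps. See
\cite[Theorem 6.2]{Ful}, and \cite{Kr,V} and \cite[Appendix B]{BS} for
stacks.
\item[(B)] A perfect obstruction theory for a representable morphism
$\rho:\cZ\rarr\fB$ defines virtual pull-backs $\rho^!$ which commute with
$i^!$. The class $\rho^![\fT]$ is the virtual class of the induced
obstruction theory for $\cZ_0\rarr\fT$. See \cite[Proposition 7.2]{BF} and
\cite[Theorem 4.3]{Man1}.\footnote{Here $\fB$ is replaced by an open set
of finite type containing the image of $\cZ$. For $(g,m)=(1,0)$, the
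stabilizers of $\fB$ and $\fT$ need not be affine. This causes no
difficulty: stratifications by quotient stacks are required in
\cite{Man1} only to invert pull-back along vector bundle stacks. Over
$\fT$, only the normal bundle of $i$ occurs, and pull-back along a vector
bundle is invertible on every Artin stack of finite type \cite{Kr}.}
\end{enumerate}
By (A) and the square \eqref{square}, the map $i^!$ on $A_*(\cM')$ is the
same whether $\cM'$ is mapped to $\fB$ by $\rho$ or by $h\circ\rho$, that
is, through $\cP'$.

\begin{Proposition}\label{virtual}
In $\GL_n$-equivariant Chow theory,
\begin{align*}
i^![\cM']&=[\Mbar_{g,m}(\GG(r,n),d)]^{vir},\\
i^![\cQ']&=[\Qbar_{g,m}(\GG(r,n),d)]^{vir}.
\end{align*}
\end{Proposition}

\begin{proof}
Let $\cZ$ be $\cM'$ or $\cQ'$. Relative to $\fB$, the first is open in the
space of sections of $\Gr(r,F)\rarr C$, and the second is open in the Quot
scheme of $F$. In both cases, the standard deformation theory provides a
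perfect obstruction theory
$$E^\bullet=\big(R\pi_*\sHom(S,Q)\big)^*\rarr L^\bullet_\rho$$
which is compatible with base change. Its restriction to
$\fT=\fM\times B\GL_n$ is the equivariant obstruction theory defining the
virtual class in the statement.

By Proposition \ref{smooth}, $\rho$ is a representable morphism of
nonsingular stacks. The cotangent complex $L^\bullet_\rho$ is therefore
perfect of amplitude $[-1,0]$, and its rank is
$$\dim\cZ-\dim\fB=\chi(S,Q)=\operatorname{rank}E^\bullet.$$
The cone of $E^\bullet\rarr L_\rho^\bullet$ has amplitude $[-2,0]$ and
cohomology only in degree $-2$. It is a shifted vector bundle of rank 0,
so vanishes. The intrinsic normal cone of $\rho$ then fills the vector
bundle stack of $E^\bullet$, and $\rho^![\fB]=[\cZ]$. By (B),
$$i^![\cZ]=i^!\rho^![\fB]=\rho^!i^![\fB]=\rho^![\fT]=[\cZ_0]^{vir}.
\qedhere$$
\end{proof}

\subsection{Birationality}
The morphisms $\phi_M$ and $\phi_Q$ coincide on $\cX^\circ$. Hence
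$$\cM'\cap\cX^\circ=\cQ'\cap\cX^\circ,$$
and this open set is dense in both $\cM'$ and $\cQ'$ by Proposition
\ref{smooth}. The push-forward of a fundamental class along a proper
morphism is determined by the restriction of the morphism to a dense open
set. By Proposition \ref{proper},
$$\phi_{M*}[\cM']=\phi_{Q*}[\cQ']\ \in A_*(\cP').$$
Now apply $i^!$. Using Proposition \ref{virtual}, fact (A), and the
identifications of Section \ref{stab}, we find
\begin{align*}
(c\circ\iota_M)_*[\Mbar_{g,m}(\GG(r,n),d)]^{vir}
&=i^!\phi_{M*}[\cM']\\
&=i^!\phi_{Q*}[\cQ']\\
&=\iota_{Q*}[\Qbar_{g,m}(\GG(r,n),d)]^{vir}
\end{align*}
in $A_*^{\GL_n}(Y)$. This proves Theorem \ref{strong}, and with it Theorem
\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BS} Y.~Bae, J.~Schmitt, {\em Chow rings of stacks of prestable
curves I}, with an appendix joint with J.~Skowera, Forum Math. Sigma
{\bf 10} (2022).

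\bibitem{B} K.~Behrend, {\em Gromov-Witten invariants in algebraic
geometry}, Invent. Math. {\bf 127} (1997), 601--617.

\bibitem{BF} K.~Behrend, B.~Fantechi, {\em The intrinsic normal cone},
Invent. Math. {\bf 128} (1997), 45--88.

\bibitem{BM} K.~Behrend, Yu.~Manin, {\em Stacks of stable maps and
Gromov-Witten invariants}, Duke Math. J. {\bf 85} (1996), 1--60.

\bibitem{BDW} A.~Bertram, G.~Daskalopoulos, R.~Wentworth, {\em Gromov
invariants for holomorphic maps from Riemann surfaces to Grassmannians},
J. Amer. Math. Soc. {\bf 9} (1996), 529--571.

\bibitem{CK} I.~Ciocan-Fontanine, B.~Kim, {\em Higher genus quasimap
wall-crossing for semipositive targets}, J. Eur. Math. Soc. {\bf 19}
(2017), 2051--2102.

\bibitem{EG} D.~Edidin, W.~Graham, {\em Equivariant intersection theory},
Invent. Math. {\bf 131} (1998), 595--634.

\bibitem{Ful} W.~Fulton, {\em Intersection theory}, Springer-Verlag,
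Berlin, 1984.

\bibitem{Kn} F.~Knudsen, {\em The projectivity of the moduli space of
stable curves II}, Math. Scand. {\bf 52} (1983), 161--199.

\bibitem{Kr} A.~Kresch, {\em Cycle groups for Artin stacks}, Invent. Math.
{\bf 138} (1999), 495--536.

\bibitem{LLY} B.~Lian, K.~Liu, S.-T.~Yau, {\em Mirror principle I}, Asian
J. Math. {\bf 1} (1997), 729--763.

\bibitem{Man1} C.~Manolache, {\em Virtual pull-backs}, J. Algebraic Geom.
{\bf 21} (2012), 201--245.

\bibitem{Man2} C.~Manolache, {\em Virtual push-forwards}, Geom. Topol.
{\bf 16} (2012), 2003--2036.

\bibitem{Man3} C.~Manolache, {\em Stable maps and stable quotients},
Compos. Math. {\bf 150} (2014), 1457--1481.

\bibitem{MOP} A.~Marian, D.~Oprea, R.~Pandharipande, {\em The moduli space
of stable quotients}, Geom. Topol. {\bf 15} (2011), 1651--1706.

\bibitem{PR} M.~Popa, M.~Roth, {\em Stable maps and Quot schemes}, Invent.
Math. {\bf 152} (2003), 625--663.

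\bibitem{Toda} Y.~Toda, {\em Moduli spaces of stable quotients and
wall-crossing phenomena}, Compos. Math. {\bf 147} (2011), 1479--1518.

\bibitem{V} A.~Vistoli, {\em Intersection theory on algebraic stacks and
on their moduli spaces}, Invent. Math. {\bf 97} (1989), 613--670.

\bibitem{Zhou} Y.~Zhou, {\em Quasimap wall-crossing for GIT quotients},
Invent. Math. {\bf 227} (2022), 581--660.

\end{thebibliography}
\end{document}
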